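# Quasi-isometries of Coxeter groups and graph products preserve maximal wide subgroups and centralisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that quasi-isometries between finitely generated Coxeter groups or graph products of finite groups preserve the cosets of maximal wide parabolic subgroups. They also preserve the cosets of centralisers of irreducible parabolic subgroups that are not virtually abelian. There is no assumption on dimension, and the Coxeter groups need not be right-angled. As consequences, we recover Genevois's theorem on minsquare subgroups, extend it to all Coxeter groups, and show that hypergraph index is a quasi-isometry invariant of all Coxeter groups.

## 1. Introduction

Throughout, $G$ is either a Coxeter group with finite Coxeter generating set $S$, or a graph product of non-trivial finite groups over a finite graph with vertex set $S$. For $s\in S$, let $G_s$ be the corresponding finite subgroup. We use the word metric defined by $\bigcup_s G_s$. Let $(G',S')$ be a second such group, of either kind.

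For $J\subset S$ put $G_J=\langle G_s:s\in J\rangle$ and $J^\perp=\{s\in S\setminus J:[G_s,G_J]=1\}$. Conjugates of $G_J$ are *parabolic*. A *coset* always means a set $gG_J$; it has *type* $J$ and *rank* $|J|$. The following terms apply to subsets of $S$, to parabolic subgroups and to cosets.

- The *components* of $J$ are those of its non-commutation graph, and $J$ is *irreducible* if it has exactly one.
- $J$ is *spherical* if $G_J$ is finite. The union of the non-spherical components is the *essential part* $J^e$, and $J$ is *essential* if $J=J^e$.
- A non-spherical irreducible $J$ is of one of two kinds. It is *affine* if $G_J$ is virtually $\mathbb Z^m$; its proper subsets are then spherical, and we say *higher affine* if $m\ge2$. Otherwise $G_J$ has exponential growth, and we call $J$ *large*.
- $J$ is *wide* if it has two non-spherical components or a higher affine component. A coset is *maximal wide* if its type is maximal among wide subsets.

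### Previous results

Genevois [G1, Theorem 1.1] proved that a quasi-isometry between graph products of finite groups sends each minsquare subgroup to within finite Hausdorff distance of a coset of a minsquare subgroup. Minimal peripheral subgroups are also preserved [BDM, BHS]. Neither result gives a proper rigid subgroup when the defining graph is itself minsquare.

Maximal products were known to be preserved in two related settings. Oh [Oh], using Huang's theorem on top-dimensional flats [H], treated compact weakly special *square* complexes. This covers two-dimensional right-angled Coxeter groups; see [CDEK] for applications. For right-angled Artin groups, [AGM] deduces the result from work of Huang.

For general Coxeter groups, Cashen, Chu and Tao proved that coning off the wide cosets gives a hyperbolic space [CCT1], and that the groups are virtually hierarchically hyperbolic [CCT2]. Quasi-isometries of hierarchically hyperbolic groups induce quasi-isometries of such cone-offs [GHPS]; see [Mu] for right-angled applications. This controls the image of a wide coset only in the coned-off metric.

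### New results

Let $f:G\to G'$ be an $(L,L)$-quasi-isometry with $L$-dense image. A constant is *uniform* if it depends only on $G,G',L$. Two sets are *uniformly close* if their Hausdorff distance is at most a uniform constant.

**Theorem A.** *The image under $f$ of each maximal wide coset of $G$ is uniformly close to a unique maximal wide coset of $G'$. This defines a bijection between the maximal wide cosets of the two groups.*

If $J$ is large, then $G_{J^\perp}$ is the centraliser of $G_J$. These centralisers, which can lie deep inside the maximal products, are rigid too.

**Theorem B.** *Let $J\subset S$ be large, with $J^\perp$ non-spherical. The image under $f$ of each coset of type $J^\perp$ is uniformly close to a coset of type $K^\perp$, for some large $K\subset S'$.*

Theorem B fails for affine $J$. The Cayley graph of $D_\infty\times(\mathbb Z/2)^{*3}$ is a line times a tree, and the shear $(m,x)\mapsto(m+|x|,x)$ sends the tree factor infinitely far from every coset.

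Call $\Lambda\subset S$ *closed* if $\Omega^e\subset\Lambda$ whenever $\Omega$ is maximal wide and $\Omega\cap\Lambda$ is non-spherical. Call $\Lambda$ *minwide* if it is minimal among the closed sets containing $\Omega^e$ for some maximal wide $\Omega$. For graph products, minwide means minsquare (§8). For Coxeter groups, it means that $G_\Lambda$ is a minimal non-hyperbolic Morse standard parabolic subgroup, by the Morse criterion of [CCT1].

**Corollary C.** *The image under $f$ of each coset of minwide type is uniformly close to a coset of minwide type.*

Thus Theorem A implies the main theorem of [G1] and extends it to all Coxeter groups.

Levcovitz introduced hypergraph index and proved its quasi-isometry invariance for right-angled Coxeter groups [L1, L2]. Dani, Naqvi, Soroko and Thomas [DNST] defined it for all Coxeter systems and conjectured a formula for divergence in terms of it. We do not prove that conjecture, but we prove the invariance it predicts.

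**Corollary D.** *Quasi-isometric finitely generated Coxeter groups have the same hypergraph index.*

**Example.** Let $G$ be the graph product over a pentagon of five arbitrary infinite essential Coxeter groups $W_i$. If the $W_i$ are right-angled, the defining graph of $G$ is minsquare, so [G1, Theorem 1.1] gives only $G$ itself. Theorem A shows that the five subgroups $W_i\times(W_{i-1}*W_{i+1})$ are rigid. Theorem B shows that each $W_i$ is rigid, whatever its dimension.

**Method.** The use of asymptotic cones, and of maps to trees that are locally constant off a product region, follows [KKL, BKMM]. The trees of §4 are variants of the transversal trees of [DS]. The main new ingredient is Theorem 5.1, which shows that a continuous map to a tree with enough branching depends on only one factor of every product. No classification of quasiflats is needed.

## 2. Preliminaries

### Walls and cosets

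*Walls* are reflection walls in a Coxeter group, and hyperplanes of the quasi-median Cayley graph in a graph product. A wall $H$ partitions $G$ into at least two *sectors*, and it *cuts* any set that meets two of them. If $H$ cuts $gG_s$, put $G_H=gG_sg^{-1}$; this depends only on $H$. The stabiliser of the coset $R=gG_J$ is $P_R=gG_Jg^{-1}$.

Facts (P1)–(P3) are standard. See [Da], [AB, §5.3], [NR] and [CM, §2] for Coxeter groups, and [G2, AM] for graph products.

**(P1)** The distance $d(x,y)$ is the number of walls separating $x$ from $y$. If a wall cuts two sectors of another wall, the two cross. Families of pairwise crossing walls have size at most some $\nu$.

A *chain* is a set of pairwise non-crossing walls separating two elements $a,b$. It is totally ordered by inclusion of the sectors containing $a$. By Dilworth's theorem, any set of walls separating $a$ from $b$ can be partitioned into $\nu$ chains.

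**(P2)** Every coset $R$ is gated: there is a 1-Lipschitz retraction $\mathfrak g_R:G\to R$ with $d(x,y)=d(x,\mathfrak g_Rx)+d(\mathfrak g_Rx,y)$ for $y\in R$. A wall $H$ cuts $R$ if and only if $G_H\le P_R$, and no such wall separates $x$ from $\mathfrak g_Rx$. For cosets $R,R'$, the set $\mathfrak g_R(R')$ is a coset with stabiliser $P_R\cap P_{R'}$, and
$$d(x,R')=d(x,\mathfrak g_R(R'))+d(R,R')\qquad(x\in R).\tag{1}$$

Rank increases strictly along strict inclusions of parabolic subgroups. So, for a set of walls $\mathcal V$, there is a smallest parabolic subgroup $\mathrm{Pc}(\mathcal V)$ containing all $G_V$ with $V\in\mathcal V$. For a chain of at least two walls, it is infinite and irreducible.

**(P3)** Let $J$ be essential. Then $G_J$ has centraliser $G_{J^\perp}$, hence trivial centre, and normaliser $G_J\times G_{J^\perp}$. For $P=gG_Jg^{-1}$ put $\Pi(P)=gG_{J\cup J^\perp}$. The cosets with stabiliser $P$ are exactly the fibres $ghG_J$ of $\Pi(P)$, where $h\in G_{J^\perp}$.

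Proper parabolic subgroups of $G_J$ have infinite index. Hence, if $R_0\subsetneq R$ are cosets, $R$ is essential, $x\in R_0$ and $m\in\mathbb N$, then
$$\text{some }y\in R\text{ satisfies }d(y,x)=d(y,R_0)=m.\tag{2}$$

**(P4)** *There is $N\ge2$ with the following property. Let $\mathcal V,\mathcal H$ be chains of at least $N$ walls, such that each wall of $\mathcal V$ crosses each wall of $\mathcal H$. Put $P=\mathrm{Pc}(\mathcal V)$. Then, for some $H\in\mathcal H$, either $G_H$ centralises $P$, or $P$ is higher affine and $G_H\le P$.*

For Coxeter groups, this is a weak form of the Caprace–Przytycki Grid Lemma [CM, Lemma 2.8]. In a graph product, if $G_H=gG_sg^{-1}$ and $V$ crosses $H$, then $G_V\le gG_{\{s\}^\perp}g^{-1}$. So the first alternative always holds there.

### Plates

Let $M=\lim_\omega(G,d/\lambda_n)$ be an asymptotic cone, where $\lambda_n\to\infty$. Statements about sequences are meant $\omega$-almost surely.

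A *plate* is a non-empty ultralimit $A=\lim A_n$ of cosets. Finite factors disappear in the limit, so we take the $A_n$ essential. Plates are closed and gated, hence convex. An affine plate is homeomorphic to $\mathbb R^m$.

If two plates $A,B$ meet, then (1) gives $A\cap B=\lim\mathfrak g_{A_n}(B_n)$, which is a plate. By (2), $A\subset B$ if and only if they meet and $P_{A_n}\le P_{B_n}$. So a plate has a well-defined type and a well-defined *stabiliser* $P_A=(P_{A_n})$. We operate on stabilisers termwise. The stabiliser of $A\cap B$ is the essential part of $P_A\cap P_B$.

The plate $\Pi(A)=\lim\Pi(P_{A_n})$ is an $\ell^1$-product $A\times A^\perp$. For $p\in\Pi(A)$, let $A_p^\perp$ be the $A^\perp$-fibre through $p$. It is the largest plate through $p$ whose stabiliser commutes with $P_A$. In particular, plates through a common point with pairwise commuting stabilisers span a product plate.

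If plates $E_1,\dots,E_k$ have a common point, then
$$d\Big(x,\bigcap_iE_i\Big)\le\sum_i d(x,E_i).\tag{3}$$
This follows by induction, since $\mathfrak g_{E_k}$ is 1-Lipschitz and, by convexity, maps $\bigcap_{i<k}E_i$ into $\bigcap_{i\le k}E_i$.

## 3. Geodesics in the cone

**Lemma 3.1.** *Let $\mathcal V$ be a chain of at least $N$ walls separating $x$ from $y$ in $G$, and let $P=\mathrm{Pc}(\mathcal V)$.*

*(a) We have $d(x,\Pi(P))\le d(x,y)+\nu N$.*

*(b) Suppose that $\mathcal V$ also separates $x'$ from $y'$, and that $P$ is not higher affine. Then at most $d(x,y)+d(x',y')+\nu N$ walls $H$ with $G_H\le P$ separate $x$ from $x'$.*

*Proof.* If (a) fails, there is a chain of $N$ walls, each having $\{x,y\}$ in one sector and $\Pi(P)$ in another. Every wall of $\mathcal V$ cuts both sets, so it crosses these walls. By (P4), one of them has $G_H$ normalising $P$. That wall cuts $\Pi(P)$, a contradiction.

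If (b) fails, there is a chain of $N$ walls with $G_H\le P$, each having $\{x,y\}$ in one sector and $\{x',y'\}$ in another. By (P4), one of these groups $G_H$ is central in $P$, contradicting (P3). ∎

**Lemma 3.2.** *If $F$ is an affine plate, then $\mathfrak g_F$ is locally constant outside $\Pi(F)$.*

*Proof.* If $\mathfrak g_Fx\ne\mathfrak g_Fy$, then a chain of $N$ walls cutting $F_n$ separates $x_n$ from $y_n$. Its parabolic closure is infinite, so it equals $P_{F_n}$. Lemma 3.1(a) gives $d(x,\Pi(F))\le d(x,y)$. ∎

For a geodesic $\gamma:[0,\ell]\to M$ from $a$ to $b$, define
$$r_\gamma(x)=\tfrac12\big(d(a,x)+\ell-d(b,x)\big).$$
This function is 1-Lipschitz, and $r_\gamma(\gamma(u))=u$.

**Lemma 3.3.** *Let $\gamma$ lie in a plate $A$. All but countably many $u\in(0,\ell)$ are of one of the following kinds.*

- ***Wide:*** *$\gamma$ maps a neighbourhood of $u$ into a wide plate contained in $A$.*
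- ***Sharp:*** *$\gamma$ maps a neighbourhood of $u$ into an irreducible plate $F\subset A$. Moreover, $E=F^\perp_{\gamma(u)}$ meets $A$ only in $\gamma(u)$, and $E$ contains every point of $r_\gamma^{-1}(u)$ at which $r_\gamma:M\to\mathbb R$ is not locally constant.*

*Proof.* Represent $a,b$ by $a_n,b_n\in A_n$, and partition the walls separating $a_n$ from $b_n$ into $\nu$ chains. Count the walls of the $k$-th chain that separate $a_n$ from $x_n$, divide by $\lambda_n$, and call the limit $\rho_k(x)$. Then
$$\sum_k|\rho_k(x)-\rho_k(y)|\le d(x,y),\qquad \rho_k(a)=0,\qquad \sum_k\rho_k(b)=\ell .$$
So each $\rho_k\gamma$ is non-decreasing, and $\sum_k\rho_k\gamma(u)=u$.

Fix $k$. For $0\le c<c'\le\rho_k(b)$, let $\mathcal V(c,c')$ be the subchain in positions between $c\lambda_n$ and $c'\lambda_n$. It separates $x_n$ from $y_n$ whenever $\rho_k(x)<c<c'<\rho_k(y)$.

Since ranks are bounded, $\mathrm{Pc}\,\mathcal V(c,c')$ stabilises as $c'\downarrow c$, to an infinite irreducible $P_c$. We have $P_c=\mathrm{Pc}\,\mathcal V(c,q)$ for some rational $q$. For fixed $q$ these groups are nested, so $P_c$ is determined by $q$ and its rank. Thus $P_c$ takes only countably many values. Consequently, all but countably many $c$ are *good*, meaning that $c$ is a limit of numbers $c'>c$ with $P_{c'}=P_c$.

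Let $c$ be good, and let $x,x'$ lie in the frontier $\Sigma_c$ of $\{\rho_k>c\}$. Take $y,y'$ in $\{\rho_k>c\}$ arbitrarily close to $x,x'$. Some subchain $\mathcal V(c',c'')$ with closure $P_c$ separates both $x_n$ from $y_n$ and $x'_n$ from $y'_n$. Lemma 3.1(a) gives $\Sigma_c\subset\Pi(F)$, where $F$ is a plate with stabiliser $P_c$. If $F$ is not higher affine, Lemma 3.1(b) shows that $\Sigma_c$ lies in a single $F^\perp$-fibre.

For each $u\in(0,\ell)$, choose $k$ such that $\rho_k\gamma(u')>c:=\rho_k\gamma(u)$ for all $u'>u$. Then $\gamma(u)\in\Sigma_c$. The map $u\mapsto(k,c)$ is injective, so $c$ is good for all but countably many $u$. For such $u$, let $F_u$ be the plate through $\gamma(u)$ with stabiliser $P_c$, and put $E_u=(F_u)^\perp_{\gamma(u)}$. Since $P_c\le P_A$, we have $F_u\subset A$. Unless $F_u$ is higher affine, every path from $a$ to $b$ meets $E_u$, because it meets $\Sigma_c$.

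Discard countably many more values, so that $u$ is a limit from both sides of the set $U$ of those $u'$ for which $F_{u'}$ and $F_u$ have the same stabiliser. By convexity, $\gamma$ maps a neighbourhood of $u$ into the plate
$$\Pi(F_u)\cap A=F_u\times(E_u\cap A).$$
If this plate is wide, then $u$ is wide. Otherwise it equals $F_u$, it is not higher affine, and $E_{u'}\cap A=\{\gamma(u')\}$ for all $u'\in U$.

In that case, the gates of $a$ and $b$ on $E_{u'}$ lie in $A$, so both equal $\gamma(u')$. Hence $r_\gamma=u'$ on $E_{u'}$. Now $r_\gamma$ does not increase along a geodesic towards $a$, and does not decrease along a geodesic towards $b$. Extending by such geodesics, we see that every path from $\{r_\gamma<u'\}$ to $\{r_\gamma>u'\}$ meets $E_{u'}$.

Finally, suppose $r_\gamma(x)=u\ne r_\gamma(y)$, and pick $u'\in U$ strictly between these values. A geodesic $[x,y]$ meets $E_{u'}$, which is within Hausdorff distance $|u-u'|\le d(x,y)$ of $E_u$. So $d(x,E_u)\le2d(x,y)$. This proves that $u$ is sharp. ∎

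For sharp $u$, we will use the following immediate consequence.
$$\text{A connected set on which }r_\gamma\text{ is non-constant and takes the value }u\text{ meets }E.\tag{4}$$

## 4. Branching maps

A *branch* of an $\mathbb R$-tree $T$ at $t$ is a component of $T\setminus\{t\}$.

**Definition.** Let $T$ be an $\mathbb R$-tree with uncountably many branches at each point. A continuous map $\pi:M\to T$ is a *branching map* if there is a topological embedding $T\times Z\subset M$, with $Z$ non-empty and connected, such that:

- $\pi$ restricts to the projection on $T\times Z$;
- $\pi$ is locally constant at every other point of $M$.

The *leaf* $Z_t=\{t\}\times Z$ is then the closed set of points of $\pi^{-1}(t)$ at which $\pi$ is not locally constant. Homeomorphisms between cones carry branching maps to branching maps.

**Proposition 4.1.** *Let $F$ be a large plate and $o\in F$. There is a gated $\mathbb R$-tree $T\subset F$ whose gate map $\pi:M\to T$ is a branching map with leaves $F_t^\perp$. It contains three geodesic rays from $o$ that pairwise meet only in $o$.*

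*Proof.* Call a geodesic in $F$ *pure* if it meets every proper subplate of $F$ in at most one point. Apply Lemma 3.3 to a pure segment $\gamma$, with $A=F$. No parameter is wide, and the irreducible plate at a sharp parameter is $F$. By (4):

(i) every path in $F$ joining the ends of $\gamma$ contains $\gamma$;

(ii) $r_\gamma$ is constant on every connected set disjoint from $\gamma\times F^\perp$.

*The tree.* By (i), two pure segments from the same point meet in an initial segment. Removing it leaves two segments which, again by (i), lie on every geodesic joining their far ends. Their union is therefore a geodesic, and it is pure because plates are convex.

So the union $T$ of the pure segments from $o$ is an $\mathbb R$-tree whose segments are pure, and $T$ contains every pure geodesic that meets it. It is closed: for $x$ in the tree $\overline T$ we have $[o,x)\subset T$, so $[o,x]$ is pure.

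By (i), all paths in $F$ from a given point to $T$ first meet $T$ at the same point. Hence $T$ is gated in $F$, and so in $M$. Let $\pi$ be the gate map. On $T\times F^\perp$ it is the projection. For segments $\gamma\subset T$ we have $r_\gamma=r_\gamma\pi$, and these functions separate the points of $T$. By (ii), $\pi$ is locally constant outside $T\times F^\perp$.

*The branches.* Let $J$ be the type of $F$. There are a geodesic ray $\xi$ from $1$ in $G_J$ and an integer $m$ such that any $m$ consecutive letters of $\xi$ involve all of $J$. In a Coxeter group, use the powers of a Coxeter element, which are reduced in an infinite irreducible group [Sp]. In a graph product, repeat a closed walk visiting every vertex of the non-commutation graph of $J$.

A *block* is a set of $m$ consecutive walls of a ray $g\xi$, where $g\in G_J$. The groups $G_H$ of a block generate $G_J$. Hence no proper subcoset of $G_J$ is cut by all the walls of a block. Also, only boundedly many elements of $G_J$ preserve each wall of a block. Indeed, $G_J$ has trivial centre, so such an element is determined by its conjugation action on the finite groups $G_H$.

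Call $g,g'$ *$k$-related* if a block among the first $k$ walls of $g\xi$ lies among the first $k$ walls of $g'\xi$, or vice versa. Each element is $k$-related to $O(k^{m+1})$ others. Take $k=\lceil\lambda_n\rceil$. By exponential growth, the ball of radius $\sqrt{\lambda_n}$ in $G_J$ contains a set $D_n$ of pairwise unrelated elements, with $|D_n|\to\infty$.

Let $t=(t_n)\in T$, with $t_n\in F_n$. For $g_n\in D_n$, the ray $\lim t_ng_n\xi$ starts at $t$. If two of its points lie in a subplate $\lim A_n$ of $F$, then all but $o(\lambda_n)$ of the walls between them cut $A_n$. These include a translated block, so the subplate is $F$. Thus the ray is pure.

If two such rays share an initial segment, their approximating segments share all but $o(\lambda_n)$ walls, and hence a block. The two sequences $(g_n)$ then agree almost surely. The ultraproduct of the $D_n$ is uncountable, so $T$ contains uncountably many rays from $t$ in distinct branches. ∎

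## 5. Branching maps split

A function on a product *splits* if it depends on at most one coordinate.

A *frame* is a plate with a decomposition
$$R=A_1\times\dots\times A_k\times\mathbb E$$
obtained by partitioning the components of its type. Here the $A_i$ are non-trivial, and $\mathbb E$ is a possibly trivial product of higher affine plates, each identified homeomorphically with a Euclidean space. The frame has $n=k+\dim\mathbb E$ *coordinates*: one in each $A_i$, and $\dim\mathbb E$ real ones. Note that $n\le|S|$.

**Theorem 5.1.** *Every branching map splits on every frame.*

We need two elementary lemmas. For a continuous real function $v$ on an open box in $\mathbb R^n$, call a point *mixed* if $v$ splits on no box neighbourhood of it. The set $\mathrm{Mix}(v)$ of mixed points is relatively closed.

**Lemma 5.2.** *(a) If $\mathrm{Mix}(v)$ is empty or lies in a coordinate hyperplane $\{y_i=c\}$, then $v$ splits.*

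*(b) If $v\le c$ on $\mathrm{Mix}(v)$, then $\max(v,c)$ splits. If $v\ge c$ there, then $\min(v,c)$ splits.*

*(c) Coordinate hyperplanes and level sets of $v$ meet $\mathrm{Mix}(v)$ in nowhere dense subsets of $\mathrm{Mix}(v)$.*

*Proof.* (a) Suppose that $v$ splits on each closed cell of a finite grid. If $v$ is a non-constant function of $y_i$ on one cell, this passes across common facets to the whole layer of cells with the same $i$-th side. Layers for different $i$ share a cell, so only one $i$ occurs, and $v$ splits. Apply this to fine grids on compact sub-boxes when there are no mixed points. Then apply it to the two sides of the hyperplane.

(b) For $\delta>0$, the function $\max(v,c+\delta)$ has no mixed points, so it splits. Let $\delta\to0$. The other statement is symmetric.

(c) We must show that $v$ splits on any open box whose mixed points lie in one hyperplane or one level set. For hyperplanes this is (a). If $v=c$ on the mixed points, then $\max(v,c)$ and $\min(v,c)$ split. They cannot depend non-trivially on different coordinates, since no point has both $v>c$ and $v<c$. So $v$ splits. ∎

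A property holds for *generic* mixed points if it fails only on a meagre subset of $\mathrm{Mix}(v)$. Generic mixed points are dense in $\mathrm{Mix}(v)$ by Baire's theorem. By (c), they avoid any given countable family of coordinate hyperplanes and level sets.

**Lemma 5.3.** *Let $D\subset\mathbb R^n$ be bounded and open. Let $\Phi:\partial D\times[0,1]\to\mathbb R^n$ be continuous, with $\Phi(z,0)=z$. Let $\alpha:[0,1]\to\mathbb R^n$ be a path from $q\in D$ to $q'\notin\overline D$, where $q,q'\notin\operatorname{im}\Phi$. Then $\Phi^{-1}(\operatorname{im}\alpha)$ contains a continuum meeting both $\partial D\times\{0\}$ and $\partial D\times\{1\}$.*

*Proof.* Otherwise, since components and quasi-components agree in a compact metric space, this preimage is a disjoint union of compact sets $K_0,K_1$, with $K_i$ missing $\partial D\times\{1-i\}$. Choose a continuous $\theta:\partial D\times[0,1]\to[0,1]$ equal to $i$ on $K_i\cup(\partial D\times\{i\})$.

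The map $\Phi-\alpha\theta$ never vanishes. So $z\mapsto z-q$ is homotopic in $\mathbb R^n\setminus\{0\}$ to $z\mapsto\Phi(z,1)-q'$, and hence to $z\mapsto z-q'$. These boundary maps have Brouwer degrees $1$ and $0$ on $D$, a contradiction. ∎

### Proof of Theorem 5.1

Suppose that a branching map $\pi:M\to T$ fails to split on some frame. Let $n\ge2$ be the largest number of coordinates of such a frame.

A *box* in a frame is a set $C=\gamma_1\times\dots\times\gamma_k\times C_0$, where $\gamma_i\subset A_i$ is a non-degenerate geodesic segment and $C_0\subset\mathbb E$ is a product of non-degenerate compact intervals. Put $\widehat C=\gamma_1\times\dots\times\gamma_k\times\mathbb E$.

**In Steps 1–3, $C$ is any box in any frame with $n$ coordinates**, $\beta:T\to\mathbb R$ is continuous, and $v=\beta\pi$. Mixed points are those of $v$ in the open box $\mathring C$.

Define $r=(r_1,\dots,r_n):M\to\mathbb R^n$ as follows. For $i\le k$, put $r_i=r_{\gamma_i}$, viewing $\gamma_i$ in a fixed fibre. For $i>k$, let $r_i$ be the $i$-th coordinate of the gate on a fixed fibre of the relevant higher affine factor. We use $r$ to identify $\widehat C$ with a subset of $\mathbb R^n$.

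**Step 1: the structure at a generic mixed point $q$.**

No parameter $q_i$ with $i\le k$ is wide. Otherwise, replacing $A_i$ by the wide subplate and decomposing it would put a neighbourhood of $q$ in $C$ into a frame with more than $n$ coordinates, on which $\pi$ splits. So, by genericity, every $q_i$ with $i\le k$ is sharp.

Let $F_i$ be the parallel copy through $q$ of the irreducible plate given by Lemma 3.3, and let $\mathbb E_q$ be the $\mathbb E$-fibre through $q$. The frame $R_q=F_1\times\dots\times F_k\times\mathbb E_q$ contains a neighbourhood of $q$ in $C$. By maximality of $n$ again, $R_q^\perp$ is a point.

For $i\le k$ put $E_i=(F_i)_q^\perp$. For $i>k$ put $E_i=\Pi(F)$, where $F$ is the higher affine factor carrying coordinate $i$. Lemmas 3.2 and 3.3 give:
$$\text{if }r_i(x)=q_i\text{ and }r_i\text{ is not locally constant at }x,\text{ then }x\in E_i.\tag{5}$$

For $j\le k$ put $B_j=\big(\mathbb E_q\times\prod_{i\ne j}F_i\big)^\perp_q$. Then $F_j\subset B_j$, and distinct $B_j$ meet only in $q$. An infinite irreducible parabolic subgroup that normalises an affine one either equals it or centralises it. Comparing stabilisers therefore gives
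$$\bigcap_iE_i=\mathbb E_q,\qquad \bigcap_{i\ne j}E_i=\begin{cases}B_j\times\mathbb E_q&(j\le k),\\ \mathbb E_q&(j>k).\end{cases}\tag{6}$$
The last case uses that each higher affine factor carries at least two coordinates.

**Step 2.** *Let $x\notin\widehat C$, and let $U$ be a ball about $x$ of radius less than $d(x,\widehat C)/n$. Then the interior of the box $\prod_ir_i(U)$ contains no mixed point.*

Otherwise it contains a generic mixed point $q$. Since $U$ is connected, (5) shows that $U$ meets each $E_i$. By (3) and (6), $d(x,\mathbb E_q)<d(x,\widehat C)$. This is impossible, since $\mathbb E_q\subset\widehat C$.

**Step 3: pushing a level set into a new branch.**

Let $p\in\mathring C$, $t=\pi(p)$ and $c=\beta(t)$. Assume that the frontier of $\{\beta>c\}$ in $T$ is $\{t\}$. Since $\widehat C$ is separable, some branch $O$ at $t$ misses $\pi(\widehat C)$.

*Claim. Let $Q\subset\mathring C$ be an open box. Suppose that $p$ is a limit of mixed points of $Q$ with $v>c$, and also of mixed points of $Q$ with $v<c$. Then there is a non-degenerate continuum $\kappa\ni p$ in $M$ such that:*

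- *$\pi(\kappa\setminus\{p\})\subset O$;*
- *$r(\kappa)=\{p\}$ and $\kappa\subset\overline{r^{-1}(Q)}$;*
- *at each point of $\kappa$, at most one $r_i$ is locally constant.*

Put $D=\{z\in\mathring C:v(z)>c\}$, so that $\partial D\subset Z_t\cup\partial C$. Choose an arc $\delta:[0,1]\to O\cup\{t\}$ starting at $t$, and a continuous $\chi:C\to[0,1]$ vanishing exactly on $\partial C$. Define a continuous map $h:\partial D\times[0,1]\to M$ by
$$h(z,s)=\begin{cases}(\delta(s\chi(z)),\zeta)&\text{if }z=(t,\zeta)\in Z_t,\\ z&\text{if }z\in\partial C.\end{cases}$$
Put $\Phi=rh$.

For $z\in\mathring C$ and $s>0$, the point $h(z,s)$ lies in $\pi^{-1}(O)$, hence outside $\widehat C$. Countably many balls from Step 2 cover these points. The other values of $\Phi$ lie in $\partial C\cup\{v=c\}$. Thus $\operatorname{im}\Phi$ misses the generic mixed points.

Let $Y$ be the closed set of points of $\operatorname{im}h$ at which at most one $r_i:M\to\mathbb R$ is locally constant. Since $\operatorname{im}h$ is separable, $r(\operatorname{im}h\setminus Y)$ lies in a countable union $\mathcal N$ of coordinate planes of codimension two.

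Choose mixed points $q_m,q'_m\to p$ in $Q\setminus(\operatorname{im}\Phi\cup\mathcal N)$, with $v(q_m)>c>v(q'_m)$. Join them by paths $\alpha_m\subset Q\setminus\mathcal N$ shrinking to $p$; two segments through almost any nearby point of $Q$ will do. Lemma 5.3 gives continua $K_m\subset\Phi^{-1}(\alpha_m)$ joining the levels $s=0$ and $s=1$, and $h(K_m)\subset Y$.

Let $K$ be a Hausdorff limit of a subsequence. Then $\Phi(K)=\{p\}$. So $K$ misses $\partial C\times[0,1]$, meets level $0$ exactly in $(p,0)$, and meets level $1$. The continuum $\kappa=h(K)$ proves the claim.

An *orthant at $p$* is a component of the complement in $\mathring C$ of the coordinate hyperplanes through $p$. We deduce:
$$\text{the hypothesis of the claim never holds when }Q\text{ is an orthant at }p.\tag{7}$$
Indeed, take $x\in\kappa\setminus\{p\}$ and a ball $U$ about $x$ as in Step 2. The box $\prod_ir_i(U)$ contains $p$ and a point of $Q$. Its interior therefore contains all points of $Q$ near $p$, including mixed ones. This contradicts Step 2.

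**Step 4: level sets have no corners at generic mixed points.**

First we choose $C$ and $\beta$. Suppose that $\pi$ splits on every box of a frame, and that $\pi(x)\ne\pi(x')$ for two points differing only in coordinate $i$. The boxes through $x$ with side $[x_i,x'_i]$ show that $\pi$ is constant on each of the slices $\{y_i=x_i\}$ and $\{y_i=x'_i\}$. For any other point, replacing its $i$-th coordinate by one of $x_i,x_i'$ changes $\pi$, so the same argument applies to its slice. Thus $\pi$ splits on the frame.

Hence there is a box $C$, in a frame with $n$ coordinates, on which $\pi$ varies along two different coordinates. Two non-degenerate segments of a tree both overlap some third segment non-degenerately. So, for the projection $\beta$ onto a suitable segment of $T$, the function $v=\beta\pi$ does not split on $C$. Fix these choices. By Lemma 5.2(a), $\mathrm{Mix}(v)\ne\emptyset$.

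*Claim. For a generic mixed point $p$, there is $j$ such that $\pi$ is constant near $p$ on $C\cap\{y_j=p_j\}$.*

The function $v|_{\mathrm{Mix}(v)}$ has only countably many local extreme values, so we may assume that $c=v(p)$ is not one of them. The frontier of $\{\beta>c\}$ is then a single point, necessarily $t=\pi(p)$. Step 3 applies with $Q=\mathring C$, and gives $O$ and $\kappa$.

Use the notation of Step 1 at $p$. By (5), (6) and $r(\kappa)=\{p\}$, the continuum $\kappa$ lies in $\{p\}\cup\bigcup_jB_j$. The $B_j$ meet only in $p$, so some $\kappa_j=\kappa\cap B_j$ is a non-degenerate continuum containing $p$.

Let $H\subset C\cap\{y_j=p_j\}$ be a small $(n-1)$-dimensional box around $p$, contained in $\mathbb E_p\times\prod_{i\ne j}F_i$. The product of this plate with $B_j$ is a frame with $n$ coordinates. Put $\beta'=d(t,\cdot)$ on $O$ and $\beta'=-d(t,\cdot)$ elsewhere, and let $v'=\beta'\pi$. Then $v'>0$ on $\kappa_j\setminus\{p\}$, and $v'\le0$ on $C$. It suffices to show that $v'\ge0$ on $H$ near $p$.

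Take $x\in\kappa_j\setminus\{p\}$ and a geodesic $\eta$ from $p$ to $x$. By (4), the sharp points of $\eta$ relative to $B_j$ lie in every connected subset of $B_j$ containing $p$ and $x$. In particular, they lie in $\kappa_j$.

*Case 1: the sharp points do not accumulate at $p$.* Then $\eta$ contains a point $x'\in\kappa_j\setminus\{p\}$ with no sharp point strictly between $p$ and $x'$. By Step 1 for the box $\eta\times H$, the function $v'$ has no mixed points in $(p,x')\times\mathring H$. So it splits on $[p,x']\times H$. Since $v'(p)=0<v'(x')$, it depends only on the first coordinate there. Hence $v'=0$ on $H$.

*Case 2: the sharp points accumulate at $p$.* Take a short non-degenerate segment $[p,y]\subset C\cap F_j$, and a geodesic $\eta'$ from $y$ to $x$. The sharp points of $\eta$ lie in $[p,y]\cup\eta'$. They satisfy $v'>0$, so they lie in $\eta'$. Hence $p$ is an interior point of $\eta'$, and on one side $\eta^+$ of $p$ there are points with $v'>0$ arbitrarily close to $p$.

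Let $\sigma$ be an orthant of $H$ at $p$. Apply (7) to the box $\eta'\times H$ and the function $v'$. After shrinking $\eta^+$ and $\sigma$ towards $p$, either $v'\le0$ at all mixed points of $\eta^+\times\sigma$, or $v'\ge0$ at all of them. By Lemma 5.2(b), one of the following holds on the closure of $\eta^+\times\sigma$.

- *$\max(v',0)$ splits.* It is non-constant along $\eta^+$, so it depends only on that coordinate. Every point of $\sigma$ is then a limit of points with $v'>0$.
- *$\min(v',0)$ splits.* If it depends only on the $\eta^+$-coordinate, it vanishes on $\sigma$, because it vanishes at $p$. Otherwise it is independent of that coordinate. It vanishes near some point of $\eta^+$, so it vanishes on $\sigma$ near $p$.

In both cases $v'\ge0$ on $\sigma$ near $p$. There are finitely many orthants, so the claim follows.

**Step 5: the contradiction.**

Let $X_{j,m}$ be the set of mixed points $p$ such that $v$ is constant on
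$$\{y\in\mathring C:y_j=p_j,\ \|y-p\|_\infty<1/m\}.$$
These sets are closed in $\mathrm{Mix}(v)$, and by Step 4 they cover its generic points. By Baire's theorem, there are $j,m$ and an open box $V$ of diameter less than $1/m$ with $\emptyset\ne\mathrm{Mix}(v)\cap V\subset X_{j,m}$.

Let $\Sigma$ be the closure of the set of $j$-th coordinates of mixed points of $V$. Then $v$ is constant on each slice $V\cap\{y_j=c\}$ with $c\in\Sigma$. On each complementary slab, $v$ splits by Lemma 5.2(a). It is constant on a boundary slice of the slab, so it depends only on $y_j$ there. Thus $v$ splits on $V$, although $V$ contains a mixed point. This contradiction proves Theorem 5.1. ∎

## 6. Images of plates

**Proposition 6.1.** *Let $\pi:M\to T$ be a branching map. For a dense set of $t\in T$, the leaf $Z_t$ has the form $F_x^\perp$, with $F$ an irreducible plate.*

*Proof.* Let $\beta$ be the projection onto an arbitrary non-degenerate segment $\tau\subset T$, and put $v=\beta\pi$. We find such a $t$ in $\tau$.

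Choose a plate $F$ of least rank on which $v$ is non-constant. It is irreducible, because a non-constant function on a product is non-constant on some fibre. It is not higher affine, by Theorem 5.1: for $m\ge2$, a non-constant function on $\mathbb R^m$ fails to split in some linear coordinates. Also by Theorem 5.1, $\pi$ depends only on the first factor of $F\times F^\perp$.

Choose a geodesic $\gamma\subset F$ on which $v$ is non-constant. The closed set of parameters where $v\gamma$ is not locally constant is uncountable. Choose $u$ in this set, different from its minimum and maximum, for which Lemma 3.3 holds with $A=F$. By minimality of $F$, the parameter $u$ is sharp and the associated irreducible plate is $F$.

Put $E=F^\perp_{\gamma(u)}$ and $t=\pi\gamma(u)$. Then $t\in\tau$, because $\beta$ is locally constant off $\tau$. At each point of $E$, the map $\pi$ equals $t$ and is not locally constant. So $E\subset Z_t$.

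The map $\pi\gamma$ is non-constant on both sides of $u$. Taking frontier points of its level sets, we find $u'<u<u''$ with $\gamma(u')\in Z_{t'}$, $\gamma(u'')\in Z_{t''}$ and $t',t''\ne t$. If some $(t,z)\in Z_t$ lay outside $E$, the connected set
$$Z_{t'}\cup(T\times\{z\})\cup Z_{t''}$$
would miss $E$, contradicting (4). Hence $Z_t=E$. ∎

Call a plate *isolated* if it is a limit of maximal wide cosets with no large component.

**Proposition 6.2.** *A homeomorphism $h:M\to M'$ between cones of $G$ and $G'$ maps isolated plates onto isolated plates.*

*Proof.* Let $R$ be isolated, so that $R\cong\mathbb R^m$ with $m\ge2$. By maximality, $\Pi(F)=R$ for each irreducible factor $F$ of $R$. By Lemma 3.2, the gates on these factors define a retraction $M\to R$ that is locally constant off $R$. So all paths from a given point to $R$ first meet $R$ at the same point.

The same holds for $h(R)$. Hence $h(R)$ is convex. It also contains every wide plate that it meets in two points, because a wide plate minus a point is path-connected.

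Apply Lemma 3.3, with $A=M'$, to a non-degenerate geodesic in $h(R)$. By (4), a sharp point would be a cut point of $h(R)\cong\mathbb R^m$. So there is a wide parameter, and $h(R)$ contains a limit $R'$ of maximal wide cosets. Being separable, $R'$ has no large factor, by Proposition 4.1. So $R'$ is isolated. The previous paragraph, applied to $h^{-1}(R')$, now gives $R\subset h^{-1}(R')$. ∎

## 7. Proofs of Theorems A and B

Consider an essential type $I\subset S$ of one of two kinds, together with a set $\mathcal T$ of essential types in $S'$.

1. $I=(J^\perp)^e$ with $J$ large. Then $\mathcal T$ consists of the sets $(K^\perp)^e$ with $K$ irreducible and non-spherical.
2. $I=\Omega^e$ with $\Omega$ maximal wide and without large components. Then $\mathcal T$ consists of the essential wide types.

A sequence of $(L,L)$-quasi-isometries induces a bi-Lipschitz homeomorphism $h$ of cones. For every plate $E$ of type $I$ and every $\varepsilon>0$, the set $h(E)$ is within Hausdorff distance $\varepsilon$ of a plate with type in $\mathcal T$. In the first case, $E$ is a leaf of a map $\pi$ from Proposition 4.1, and we apply Proposition 6.1 to $\pi h^{-1}$. The second case is Proposition 6.2.

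Say that $Q$ *$\varepsilon$-approximates* $Y$ at $(y,\rho)$ if each of the two sets, intersected with the ball $B(y,\rho)$, lies in the $\varepsilon\rho$-neighbourhood of the other.

**Lemma 7.1.** *Let $E\subset G$ be a coset of type $I$. There is a parabolic subgroup $P'\le G'$ with type in $\mathcal T$, depending only on $f$ and $P_E$, with the following property. For each $\varepsilon>0$ there is a uniform $\rho_\varepsilon$ such that, for all $y\in f(E)$ and $\rho\ge\rho_\varepsilon$, some coset with stabiliser $P'$ $\varepsilon$-approximates $f(E)$ at $(y,\rho)$.*

*Proof.* Approximating cosets with type in $\mathcal T$ exist above a uniform scale. Otherwise, rescaling a sequence of counterexamples by their radii would contradict the statement about cones above.

To compare stabilisers, assume $\varepsilon\le1/100$. Let $Q,Q'$ approximate $f(E)$ at two centres at most $\rho/10$ apart, with both radii in $[\rho,2\rho]$ and $\rho$ large. Both errors are at most $\delta=\rho/50$. By (1), the subcoset $Q_0=\mathfrak g_Q(Q')$ comes within $3\delta$ of the first centre.

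If $Q_0\ne Q$, then (1) and (2) give $w\in Q$ within $\rho/2+3\delta$ of that centre, with $d(w,Q')\ge\lfloor\rho/2\rfloor$. But the two approximations give $d(w,Q')\le2\delta$. Hence $Q_0=Q$, so $P_Q\le P_{Q'}$. By symmetry, $P_Q=P_{Q'}$.

Since $f(E)$ is coarsely connected, this stabiliser is independent of the centre, the radius and $\varepsilon$. Cosets with stabiliser $P_E$ are at finite Hausdorff distance from $E$. Taking very large radii shows that they give the same $P'$. ∎

Put $\Pi=\Pi(P_E)$ and $\Pi'=\Pi(P')$. In this section, their *fibres* are the cosets with stabilisers $P_E$ and $P'$ respectively. Fixing $\varepsilon$ in the lemma gives:
$$f(\Pi)\text{ lies in a uniform neighbourhood of }\Pi'.\tag{8}$$
Letting $\varepsilon\to0$ gives, for any sequence of such data:
$$\text{the limit map sends each fibre of }\lim\Pi_n\text{ onto a fibre of }\lim\Pi'_n.\tag{9}$$

### Proof of Theorem A

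First suppose that a maximal wide coset $R$ lies in a neighbourhood of a maximal wide coset $R''$. We show that $R=R''$.

By maximality, $R=\Pi(P)$ for each infinite irreducible factor $P$ of $P_R$, and likewise for $R''$. So it suffices to find a common factor. By (1) and (2), each infinite irreducible factor $P_1$ of $P_R$ lies in one, say $Q_1$, of $P_{R''}$. If $Q_1$ is affine, then $P_1=Q_1$. Otherwise $P_{R''}$ has a second infinite irreducible factor $Q_2$. It centralises $P_1$, so it lies in an irreducible factor $P_2$ of $P_R$. In turn $P_2$ lies in an irreducible factor of $P_{R''}$, so $P_2=Q_2$.

Now let $R$ have maximal wide type $\Omega$. If $\Omega$ has a large component $J$, then $\Omega=J\cup J^\perp$, and we take $I=(J^\perp)^e$, which is non-empty. Otherwise we take $I=\Omega^e$. For a coset $E\subset R$ of type $I$, we have $R\subset\Pi$.

In both cases $\Pi'$ is wide. This is clear in the second case. In the first, $P'$ is infinite because $f(E)$ is unbounded, and it commutes with an infinite parabolic subgroup of type $K$.

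By (8), $f(R)$ lies in a uniform neighbourhood of a maximal wide coset $R'$. Likewise, a quasi-inverse of $f$ sends $R'$ into a uniform neighbourhood of a maximal wide coset $R''$. By the first part, $R''=R$. So $f(R)$ is uniformly close to $R'$. The first part also gives uniqueness and bijectivity. ∎

### Proof of Theorem B

Let $I=(J^\perp)^e$, and let $I'=(K^\perp)^e$ be the type of $P'$.

The set $(I^\perp)^e$ contains $J$ and is irreducible. Indeed, a second component would lie in $J^\perp$, hence in $I$, which is impossible. Replacing $J$ by $(I^\perp)^e$ does not change $I$. We make this replacement, and the analogous one for $K$.

Up to finite factors, $\Pi=G_J\times G_I$ and $\Pi'=G'_K\times G'_{I'}$. By (8), after a uniformly bounded change, $f$ maps the first product into the second. For $e\in G_I$, let $f_e:G_J\to G'_K$ be the first coordinate of $f(\cdot,e)$.

*The maps $f_e$ are uniform quasi-isometries.* They are uniformly coarsely Lipschitz. By (9), every rescaled limit of such maps is injective. They are therefore uniform quasi-isometric embeddings: otherwise, rescale by the distances between pairs of points that are increasingly contracted.

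In particular, $G'_K$ has exponential growth, so $K$ is large. Lemma 7.1 thus applies to a quasi-inverse of $f$ and to the fibres of $\Pi'$. By (9) for constant sequences, the parabolic subgroup it produces is $P_E$. So (8), in both directions, shows that $f(\Pi)$ is uniformly close to $\Pi'$.

By (9), every rescaled limit of maps $f_e$ is now surjective. Their images are therefore uniformly dense: otherwise, rescale by the distance from a far point to the image.

*The maps $f_e$ are at uniformly bounded distance from one another.* For $e,e'\in G_I$, the number $\lambda=\max_a d(f_e(a),f_{e'}(a))$ is finite. Suppose that it is not uniformly bounded. Rescale by $\lambda$ at points where the maximum is attained. In the limit we get bi-Lipschitz homeomorphisms $\phi,\phi'$, defined on a large plate $F$ and at bounded distance from each other, with $\phi(o)\ne\phi'(o)$.

The homeomorphism $\psi=\phi^{-1}\phi'$ of $F$ has bounded displacement. Take $T$ and $\pi$ from Proposition 4.1, and let $\ell\subset T$ be a line. The connected set $\pi\psi(\ell)$ approaches both ends of $\ell$, so it contains $\ell$. Since $\pi$ is locally constant on $F\setminus T$, it follows that $\psi(\ell)\supset\ell$. The same applies to $\psi^{-1}$, so $\psi(\ell)=\ell$. The three rays from $o$ form three lines whose intersection is $\{o\}$. Hence $\psi(o)=o$, a contradiction.

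Thus $f$ sends each fibre of $\Pi$ into a uniform neighbourhood of a fibre of $\Pi'$. The same holds for the quasi-inverse, so the image is uniformly close to that fibre. Finally, $G_I$ and $G'_{I'}$ have finite index in $G_{J^\perp}$ and $G'_{K^\perp}$. ∎

## 8. The corollaries

Two sets *overlap* if one meets a bounded neighbourhood of the other in an unbounded set. By (1), two cosets overlap exactly when their stabilisers have infinite intersection. Take an infinite irreducible factor of this intersection and apply (P3). This shows that a coset of type $\Theta$ overlapping $G_\Lambda$ has the form
$$xhG_\Theta,\qquad x\in G_\Lambda,\quad h\in G_{J^\perp},\quad J\subset\Lambda\cap\Theta\text{ irreducible and non-spherical}.\tag{10}$$

### Proof of Corollary C

In a graph product, $\Lambda$ is *square-complete* if it contains every induced square of which it contains two opposite vertices. A *minsquare* set is a minimal square-complete set containing an induced square.

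Every induced square lies in some $\Omega^e$ with $\Omega$ maximal wide, so closed sets are square-complete. Conversely, a square-complete set containing two non-adjacent vertices of one component of $\Omega^e$ contains all the other components, and then the first one too. Thus minwide and minsquare agree for graph products.

The following argument adapts the slab argument of [G1]. Call a collection of maximal wide cosets *saturated* if it contains every maximal wide coset that overlaps its union. The bijection of Theorem A preserves saturation, because its constants are uniform.

For closed $\Lambda$, put
$$\mathcal C(\Lambda)=\{xG_\Omega:x\in G_\Lambda,\ \Omega\text{ maximal wide},\ \Omega^e\subset\Lambda\}.$$
When this collection is non-empty, its union is uniformly close to $G_\Lambda$. So it suffices to show that the minimal non-empty saturated collections are exactly the translates of the $\mathcal C(\Lambda)$ with $\Lambda$ minwide. This follows from three observations.

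*(a) $\mathcal C(\Lambda)$ is saturated.* Let the maximal wide coset $xhG_\Omega$ overlap $G_\Lambda$, as in (10). Then $\Omega^e\subset\Lambda$. Since $J\subset\Omega$, the set $J\cup J^\perp$ is wide and contains a non-spherical component $J'$ of $\Omega$. Choose a maximal wide $\Omega_1\supset J\cup J^\perp$. Then $J'\subset\Omega_1^e\subset\Lambda$, and $\Omega_1\setminus\Omega_1^e\subset J'^\perp\subset\Omega$. Hence $h\in G_\Lambda G_\Omega$, as required.

*(b) Every non-empty saturated $\mathcal C$ contains a translate of some $\mathcal C(\Lambda)$ with $\Lambda$ minwide.* Let $\mathcal C_\Omega$ be the smallest saturated collection containing $G_\Omega$. It is $G_\Omega$-invariant. After translating $\mathcal C$, choose $\mathcal C_\Omega\subset\mathcal C$ minimal among these finitely many collections.

Whenever $G_\Theta\in\mathcal C_\Omega$, we have $\mathcal C_\Theta=\mathcal C_\Omega$. Let $\Lambda$ be the union of the corresponding sets $\Theta^e$. Then $\mathcal C_\Omega$ is $G_\Lambda$-invariant, so its union contains $G_\Lambda$. By saturation, $\Lambda$ is closed and $\mathcal C(\Lambda)\subset\mathcal C_\Omega$. Now shrink $\Lambda$ to a minwide set.

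*(c) If $\Lambda,\Lambda'$ are minwide and $g\mathcal C(\Lambda')\subset\mathcal C(\Lambda)$, then equality holds.* Take $G_\Omega\in\mathcal C(\Lambda')$. The closed set $\Lambda\cap\Lambda'$ contains $\Omega^e$, so $\Lambda=\Lambda'$. Moreover $g\in G_\Lambda G_\Omega=G_\Lambda G_{\Omega\setminus\Omega^e}$. After multiplying by an element of $G_\Lambda$, we may assume that $g$ has finite order. The inclusion is then an equality. ∎

### Proof of Corollary D

We recall the definition from [DNST, §4]. A *slab* is a set $A\cup A^\perp$ that is not wide, where $A$ is minimal non-spherical and $A^\perp\ne\emptyset$. Let $\mathcal H_0$ consist of the maximal wide sets and the slabs. Join two members of $\mathcal H_i$ if their intersection is non-spherical, and let $\mathcal H_{i+1}$ consist of the unions of the connected classes. The *hypergraph index* is the least $i$ with $S\in\mathcal H_i$. It is infinite if there is no such $i$, or if there is no wide set.

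We follow the coarse intersection strategy of [L1]. Let $\mathcal L_i$ consist of the members of $\mathcal H_i$ that contain a wide set. The index is the least $i$ with $S\in\mathcal L_i$.

A slab contains only one minimal non-spherical set, which determines it. So distinct slabs are never joined, and two sets joined to the same slab are joined to each other. By induction, the members of $\mathcal H_i\setminus\mathcal L_i$ are slabs. Also, every set $A\cup A^\perp$ with $A$ minimal non-spherical and $A^\perp\neq\emptyset$ lies in a member of $\mathcal H_i$. It follows that $\mathcal L_{i+1}$ consists of the sets
$$U_{\mathcal K}=\bigcup_{\Theta\in\mathcal K}\Big(\Theta\cup\bigcup_{A\subset\Theta\text{ minimal non-spherical}}A^\perp\Big),$$
where $\mathcal K$ runs over the connected classes of $\mathcal L_i$.

Let $\mathcal F_i$ be the set of cosets with type in $\mathcal L_i$, and join two of them if they overlap. The cosets $G_\Theta$ with $\Theta\in\mathcal K$ lie in one component. This component is invariant under each such $G_\Theta$, and under $G_{A^\perp}$ for each minimal non-spherical $A\subset\Theta$. So it is invariant under $G_{U_{\mathcal K}}$. By (10), it consists exactly of the cosets $xG_\Theta$ with $x\in G_{U_{\mathcal K}}$ and $\Theta\in\mathcal K$. Thus $\mathcal F_{i+1}$ is the set of unions of components of $\mathcal F_i$.

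By Theorem A and induction on $i$, the map $f$ sends each member of $\mathcal F_i$ uniformly close to a member of the corresponding family $\mathcal F'_i$ for $G'$. A quasi-inverse does the same in the other direction.

If $S\in\mathcal L_i$, some member of $\mathcal F'_i$ is therefore coarsely dense in $G'$. Its type contains $(S')^e$. It also contains the spherical components of $S'$, as every maximal wide set does. Hence $S'\in\mathcal L'_i$. By symmetry, the two indices agree. ∎
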